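\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{{\mathbb C}}
\nc{\Z}{{\mathbb Z}}
\nc{\g}{{\mathfrak g}}
\nc{\n}{{\mathfrak n}}
\nc{\fa}{{\mathfrak a}}
\nc{\fb}{{\mathfrak b}}
\nc{\fh}{{\mathfrak h}}
\nc{\fl}{{\mathfrak l}}
\nc{\fp}{{\mathfrak p}}
\nc{\fq}{{\mathfrak q}}
\nc{\fs}{{\mathfrak s}}
\nc{\ft}{{\mathfrak t}}
\nc{\gl}{{\mathfrak{gl}}}
\nc{\cg}{\check{\mathfrak g}}
\nc{\al}{\alpha}
\nc{\chal}{\check\alpha}
\nc{\la}{\lambda}
\nc{\ka}{\kappa}
\nc{\om}{\omega}
\nc{\ep}{\epsilon}
\nc{\pa}{\partial}
\nc{\lan}{\langle}
\nc{\ran}{\rangle}
\nc{\vac}{|0\rangle}
\nc{\ad}{\on{ad}}
\nc{\Tr}{\on{Tr}}
\nc{\tr}{\on{tr}}
\nc{\Pf}{\on{Pf}}
\nc{\pr}{\on{pr}}
\nc{\sA}{{\mathsf A}}
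\nc{\sH}{{\mathsf H}}
\nc{\sK}{{\mathsf K}}
\nc{\CA}{{\mathcal A}}
\nc{\CS}{{\mathcal S}}
\nc{\no}[1]{{:}#1{:}}

\begin{document}

\title{Periods of Bethe vectors and opers without monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the period of a Bethe vector of the Gaudin model over an
arbitrary spherical subalgebra. For the class of spherical varieties
that we call principal, the period vanishes unless the Miura oper of
the vector comes from the dual group of the variety, and it is then a
determinant times a Pfaffian. We attach $L$-functions to opers without
monodromy and relate both factors to their values. This is the
counterpart for the Gaudin model of the period conjecture of
Sakellaridis and Venkatesh.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\ft\oplus\n_+$ be a complex reductive Lie algebra
with a triangular decomposition. Put $\fb=\ft\oplus\n_+$, and let $\cg$
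be the Langlands dual Lie algebra, with Cartan subalgebra $\ft^*$.
Choose distinct points $z_1,\dots,z_N\in\C$ and weights
$\la_1,\dots,\la_N\in\ft^*$. We denote by $M$ the tensor product of the
Verma modules $M_{\la_i}$ and by $v=\bigotimes v_i$ its highest weight
vector. The center of the affine enveloping algebra of critical level
acts on $M$ through the Gaudin algebra \cite{FFR}.

Frenkel and Gaitsgory \cite{FG} identified the endomorphisms of a Weyl
module of critical level with the functions on a space of opers without
monodromy. For dominant integral weights this leads to a description of
the spectrum of the Gaudin algebra on the invariants in
$\bigotimes V_{\la_i}$. It consists of the $\cg$-opers on ${\mathbb
P}^1$ without monodromy whose singularities are prescribed by the
$\la_i$ \cite{FFRy,Ry}. One may view this as a Langlands correspondence
in which the eigenvectors are the automorphic forms \cite{EFK}.

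Eigenvectors are constructed by the Bethe ansatz. Take distinct points
$w_1,\dots,w_m$, different from the $z_i$, and attach a simple root
$\al_j$ to each $w_j$. Put
\begin{equation}\label{u}
u(z)=\sum_i\frac{\la_i}{z-z_i}-\sum_j\frac{\al_j}{z-w_j},
\end{equation}
and let $u_j$ be the constant term of the expansion of $u(z)$ at $w_j$.
The {\em Bethe equations} are $\lan u_j,\chal_j\ran=0$. A solution gives
the {\em Bethe vector}
$$
\om=\sum\ \bigotimes_{i=1}^N
\frac{f_{\al_{j_1}}\cdots f_{\al_{j_r}}v_i}
{(w_{j_1}-w_{j_2})\cdots(w_{j_r}-z_i)},
$$
where the $f_\al$ are the generators of $\n_-$ and we sum over the
distributions of $\{1,\dots,m\}$ into $N$ ordered lists
$(j_1,\dots,j_r)$. The Gaudin algebra acts on $\om$ through the oper
$\chi$ which underlies the Miura oper
\begin{equation}\label{miura}
\nabla=\pa_z+p-u(z),\qquad p=\sum_\al\check f_\al\in\cg
\end{equation}
(see \cite{FFR,F}).

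In the theory of automorphic forms, the matching of spectra is
complemented by a matching of periods with $L$-values. Sakellaridis and
Venkatesh \cite{SV} attach to a spherical variety $X=G/H$ a dual group
$\check G_X$ (see also \cite{KS,BZSV}). In the tempered case they
predict that the $H$-period of a form vanishes unless its parameter
comes from $\check G_X$, and that the normalized square of the period
is then a ratio of $L$-values. We prove statements of this kind for
Bethe vectors.

Let $\fh\subset\g$ be a {\em spherical} subalgebra, placed so that
$\fh+\fb=\g$, and put $\fs=\fh\cap\fb$. We regard weights as characters
of $\fb$. If the $\la_i$ vanish on $\fs$, each $M_{\la_i}$ has a unique
$\fh$-invariant functional equal to $1$ on $v_i$. Let $\ell$ be the
product of these functionals. The {\em period} of $\om$ is the number
$\ell(\om)$.

For every simple root $\al$ the parabolic subalgebra
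$\fp_\al=\fb+\C f_\al$ contains an element
$$
x_\al=f_\al+y_\al\in\fh,\qquad y_\al\in\fb.
$$
We call $\fh$ {\em principal} if $\fs\subset\ft$ and the $f_\al$ and
$x_\al$ can be chosen so that $x_\al$ has weight $-\al$ under $\fs$ and
the simple roots fall into the following two types.
\begin{itemize}
\item[(T)] The root $\al$ vanishes on $\fs$, and $x_\al$ is conjugate
under the parabolic subgroup $P_\al$ to an element $\nu_\al\in\ft$ with
$\lan\al,\nu_\al\ran=1$ and $\lan\beta,\nu_\al\ran\in\Z$ for all $\beta$
of type T.
\item[(G)] The remaining roots are divided into orthogonal pairs
$\{\al,\al^*\}$ such that $\al+\al^*$ vanishes on $\fs$ and
$[x_\al,x_{\al^*}]$ equals $h_\al:=\chal-\chal^*$.
\end{itemize}
This is the Lie algebra form of the condition that $X$ be tempered and
that each simple root be a spherical root or a summand of a spherical
root $\al+\al^*$ with $\al\perp\al^*$. The varieties with $\check
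G_X=\check G$ studied by Sakellaridis and Wang \cite{SW} are principal,
with all roots of type T. The Lie algebra $\cg_X\subset\cg$ is generated
by $\fs^\perp$, the Chevalley generators of type T, and the sums
$\check e_\al+\check e_{\al^*}$, $\check f_\al+\check f_{\al^*}$. It is
a folding of $\cg$ in the sense of \cite{KS}, and it contains the
principal ${\mathfrak{sl}}_2$ of $\cg$. Hence $\cg_X$-opers are
$\cg$-opers.

We form a graph $\Gamma$ whose edges are the roots of type T. The two
ends of $\al$ are labeled by the classes of $\nu_\al$ and
$\chal-\nu_\al$ in $\ft/\fs$, and ends of different edges with equal
labels are identified. The vertices $D$ are called {\em colors}, and
$\nu_D$ denotes the label of $D$. We put $(D|D')=1$ if $D$ and $D'$ are
joined by an edge, and $(D|D')=0$ otherwise.

When $\fh$ is principal we also allow solutions of the Bethe equations
in which $w_j=w_l$ for some $j,l$ with $\al_l=\al_j^*$. We then call
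$\{j,l\}$ a {\em pair}. A solution is {\em paired} if every index of
type G belongs to a pair. If the $\la_i$ vanish on $\fs$, this means
exactly that \eqref{miura} is a Miura oper for $\cg_X$. Put
$$
\phi_j=\sum_i\frac{\lan\la_i,\chal_j\ran}{(w_j-z_i)^2}
-\sum_{w_l\ne w_j}\frac{\lan\al_l,\chal_j\ran}{(w_j-w_l)^2}.
$$
To a paired solution we attach two matrices. The first is indexed by one
member of each pair:
$$
\sH^-_{jj}=\phi_j,\qquad
\sH^-_{jl}=\frac{\lan\al_l,h_{\al_j}\ran}{(w_j-w_l)^2}\quad(j\ne l).
$$
The second is skew-symmetric. It is indexed by the symbols $(j,D)$,
where $\al_j$ is of type T and $D$ is an end of $\al_j$:
$$
\sA_{(j,D),(j,D')}=\lan u_j,\nu_D\ran\quad(D\ne D'),\qquad
\sA_{(j,D),(l,D')}=\frac{(D|D')}{w_j-w_l}\quad(j\ne l).
$$
The two symbols with the same $j$ are listed consecutively, the end
labeled $\nu_{\al_j}$ coming second. Here is our main theorem.

\begin{thm}\label{main}
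Let $\fh$ be principal, let $\la_1,\dots,\la_N$ be arbitrary weights
vanishing on $\fs$, and let $\om$ be the Bethe vector of a solution of
the Bethe equations. If the solution is not paired, then $\ell(\om)=0$.
If it is paired, then
$$
\ell(\om)=\det\sH^-\cdot\Pf\sA .
$$
\end{thm}

For example, the centralizer $\gl_n\oplus\gl_n$ of the antidiagonal
involution in $\gl_{2n}$ is principal. Here $\cg_X={\mathfrak{sp}}_{2n}$,
and the middle root is the only one of type T. The period vanishes
unless the Miura oper is symplectic, and $\Pf\sA$ is the determinant of
the matrix with zero diagonal and entries $1/(w_j-w_l)$, taken over the
points attached to the middle root. For the diagonal subalgebra of
${\mathfrak{sl}}_2^{\oplus3}$ the graph $\Gamma$ is a triangle, and the
triple product of three Bethe vectors is a single Pfaffian.

In Sect.~\ref{L} we define a monic polynomial $L(s,\chi,V)$ for an oper
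$\chi$ without monodromy and a suitable representation $V$. It is the
determinant of a residue map, and its definition does not involve the
points $w_j$. By a {\em module of colors} we mean a finite-dimensional
symplectic weight module $S_X$ over $\cg_X$ with three properties: the
simple root vectors of $\cg_X$ act with square zero; the eigenvalues of
$\rho$ lie in $\frac12+\Z$; and the weights of the eigenspace for
$\frac12$, counted with multiplicity, are the $\nu_D$. Such a module is
provided by \cite{SW} when $H$ is reductive and $\check G_X=\check G$.
For $\gl_n\oplus\gl_n\subset\gl_{2n}$ it is $\C^{2n}\oplus\C^{2n}$.

\begin{thm}\label{values}
In the setting of Theorem~\ref{main}, let $S_X$ be a module of colors.
Suppose that the $\la_i$ are dominant integral, that
$\lan\la_i,\nu_D\ran\in\Z_{\ge0}$ for all $D$, and that
$\sum\la_i=\sum\al_j$. If the solution is paired and the Shapovalov norm
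$(\om,\om)$ is non-zero, then
$$
\frac{\ell(\om)^2}{(\om,\om)}=
\frac{L(0,\chi,S_X)\,L(0,\chi,\cg/\cg_X)}{L(0,\chi,\cg_X)} .
$$
In particular, $\ell(\om)\ne0$ if and only if $L(0,\chi,S_X)\ne0$.
\end{thm}

This is the shape of the formula predicted for automorphic forms in
\cite{SV,BZSV}. Our method also computes the periods over all other
spherical subalgebras. Write $x_j=x_{\al_j}$ and
$\mu_j=-\lan u_j,y_{\al_j}\ran$, and define $A_j\in\on{End}\fb$ by
$A_jy=[x_j,y]-\al_j(y)x_j$.

\begin{thm}\label{general}
Let $\fh$ be any spherical subalgebra and let the $\la_i$ vanish on
$\fs$. For a solution of the Bethe equations with distinct $w_j$,
$$
\ell(\om)=\sum_{\sigma\in S_m}\ \prod_{\sigma(j)=j}\mu_j
\prod_{(j_1\dots j_r)}
\frac{\frac12\Tr_\g(\ad x_{j_1}\cdots\ad x_{j_r})
-\Tr_\fb(A_{j_1}\cdots A_{j_r})}
{(w_{j_1}-w_{j_2})\cdots(w_{j_r}-w_{j_1})},
$$
where the last product is over the cycles of $\sigma$ of length
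$r\ge2$.
\end{thm}

For the fixed points of the Chevalley involution, for instance, all
$\mu_j$ vanish, so the period depends only on the $w_j$ and $\al_j$.

For $\g\subset\g\oplus\g$, Theorem~\ref{main} gives the orthogonality of
Bethe vectors and the formula for their norm, which are due to Varchenko
\cite{V} (see also \cite{MV1}). For the Cartan subalgebra of
${\mathfrak{sl}}_2$ the period is a domain wall partition function, for
which determinant formulas are known (see \cite{FS} and the references
there). Pairings of Bethe roots and ratios of determinants also occur
for the integrable boundary states of spin chains \cite{BNWC,Go}, where
they come from a reflection of the spectral parameter. Sheaf-theoretic
versions of the Gross--Prasad and linear periods are treated in
\cite{CW} and \cite{CDMN}. Our theorems concern Bethe vectors only. Some
eigenvectors are not of this form \cite{MV2}, and we make no claim about
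them.

\medskip

The plan is this. Sect.~\ref{prelim} collects what we need on
correlation functions. In Sect.~\ref{proof main} we deduce
Theorem~\ref{main} from two propositions. The first says that a Bethe
vector can be created by the currents of $\fh$. The second says that for
principal $\fh$ these currents behave as bilinears in free fermions
indexed by the colors. We prove the second in Sect.~\ref{fermions}.
Sect.~\ref{L} contains the definition of the $L$-functions and the proof
of Theorem~\ref{values}. The first proposition and Theorem~\ref{general}
are proved in Sect.~\ref{last}.

\section{Some results on correlation functions}\label{prelim}

We refer to \cite{FB} for the formalism of coinvariants. For a
finite-dimensional module $W$ over a Lie algebra, $\tr_W$ denotes the
invariant form $\Tr_W(xy)$. Near a given point $z_0$ we write
$\xi=z-z_0$.

\subsection{Currents}

Let $\fa$ be a finite-dimensional Lie algebra with an invariant
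symmetric form $\ka$. Place at each $z_i$ the $\widehat\fa_\ka$-module
induced from an $\fa$-module $M_i$, and at each $w_j$ the vacuum module.
The coinvariants for the $\fa$-valued rational functions which vanish at
$\infty$ and have poles only at these points form the space $\bigotimes
M_i$. For $v\in\bigotimes M_i$ we denote the class of
$v\otimes\bigotimes_jx_{j,-1}\vac$ by $\lan\prod x_j(w_j)\ran_\ka v$. It
is determined by the recursion
\begin{multline}\label{ward}
\Big\lan x(w)\prod_jx_j(w_j)\Big\ran_\ka v=
\Big\lan\prod_jx_j(w_j)\Big\ran_\ka\sum_i\frac{x^{(i)}v}{w-z_i}\\
+\sum_l\Big\lan\Big(\frac{[x,x_l](w_l)}{w-w_l}
+\frac{\ka(x,x_l)}{(w-w_l)^2}\Big)\prod_{j\ne l}x_j(w_j)\Big\ran_\ka v .
\end{multline}
Thus $\lan\prod x_j(w_j)\ran_\ka$ is a rational function with values in
$U(\fa)^{\otimes N}$. Its image under the counit is the {\em vacuum
correlator} $\lan\prod x_j(w_j)\ran^0_\ka$. The sum of two commuting
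systems of currents has the sum of their levels, so
\begin{equation}\label{add}
\Big\lan\prod_jx_j(w_j)\Big\ran_{\ka+\ka'}=
\sum_{J\subset\{1,\dots,m\}}\Big\lan\prod_{j\in J}x_j(w_j)\Big\ran_\ka
\Big\lan\prod_{j\notin J}x_j(w_j)\Big\ran^0_{\ka'} .
\end{equation}
By \cite{FFR}, $\om=\lan\prod f_{\al_j}(w_j)\ran_\ka v$ for $\fa=\g$ and
any $\ka$. In particular, $\om$ has no pole along $w_j=w_l$ when $\al_j$
and $\al_l$ are orthogonal.

\subsection{Ghosts}

Let $\fq$ be a finite-dimensional vector space. Its ghost system consists
of odd fields $b_y(z)=\sum b_{y,n}\xi^{-n-1}$, $y\in\fq$, and
$c_\gamma(z)=\sum c_{\gamma,n}\xi^{-n}$, $\gamma\in\fq^*$, with
$b_y(z)c_\gamma(w)\sim\gamma(y)/(z-w)$. The vacuum is killed by the
$b_{y,n}$ with $n\ge0$ and the $c_{\gamma,n}$ with $n\ge1$. We put the
Fock module at every marked point and take coinvariants so that $b(z)$
and $c(z)$, like the currents, are $O(1/z)$ at $\infty$. The space of
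coinvariants is still $\bigotimes M_i$, and correlators of ghosts are
given by the Wick formula.

Let $y_k$, $y^k$ be dual bases. The fields
$N_A=\sum_k\no{b_{Ay_k}c_{y^k}}$, $A\in\on{End}\fq$, are currents for
$\gl(\fq)$ of level $\tr_\fq$, and
\begin{equation}\label{wick}
\Big\lan\prod_jN_{A_j}(w_j)\Big\ran=\sum_\sigma\prod_{(j_1\dots j_r)}
\frac{-\Tr_\fq(A_{j_1}\cdots A_{j_r})}
{(w_{j_1}-w_{j_2})\cdots(w_{j_r}-w_{j_1})} .
\end{equation}
Here $\sigma$ runs over the permutations without fixed points and the
product is over the cycles of $\sigma$. It follows that the vacuum
correlator of level $t\tr_W$ is given by the same sum with numerators
$-t\Tr_W(x_{j_1}\cdots x_{j_r})$ (cf. \cite{FZ}). Indeed, this is
\eqref{wick} for $\fq=W^{\oplus t}$ when $t$ is a positive integer, and
both sides are polynomials in $t$.

Now let $\fq\subset\fa$ be a subalgebra on which $\ka+\tr_\fq=0$. The
currents $\widehat y=y+N_{\ad y}$, $y\in\fq$, then have level zero.
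Suppose that $\fq$ acts on $v_i$ by a character $\la_i$, and that the
$\al_j$ are characters of $\fq$. Define $u(z)$ by \eqref{u}. At each
marked point let $Q$ be the residue of the field
\begin{equation}\label{brst current}
\sum_k\no{c_{y^k}(z)\big(y_k(z)+\tfrac12N_{\ad y_k}(z)\big)}
-c_{u(z)}(z).
\end{equation}
This is the differential of semi-infinite cohomology of $\fq(\!(\xi)\!)$,
twisted by the character $u$. It satisfies
\begin{equation}\label{cartan}
Q^2=0,\qquad[Q,b_y(z)]_+=\widehat y(z)-\lan u(z),y\ran .
\end{equation}
At $z_i$ it kills $v_i\otimes\vac$. At $w_j$ we have
\begin{equation}\label{Qb}
Q\vac=c_{\al_j,0}\vac,\qquad
Qb_{y,-1}\vac=\big(\widehat y_{-1}-\lan u_j,y\ran
-b_{y,-1}c_{\al_j,0}\big)\vac .
\end{equation}

\begin{lem}\label{exact}
Divide the points $w_j$ into groups, and insert a cocycle in the tensor
product of the complexes of each group. The resulting correlator,
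applied to $v$, depends only on the cohomology classes of these cocycles.
\end{lem}

\begin{proof}
Each term of \eqref{brst current} has at least two factors which are
$O(1/z)$. So a correlator containing this field is a rational function
of $z$ with no residue at $\infty$, and the image of the sum of all the
operators $Q$ vanishes in the coinvariants. A tensor product of one
coboundary with cocycles lies in this image.
\end{proof}

\subsection{Separating the pairs}

\begin{lem}\label{deform}
Given a solution of the Bethe equations with pairs, move one point of
each pair by $\ep$. There are $m$ additional points $z'_r$ and weights
$\la'_r(\ep)$, holomorphic in $\ep$ and zero at $\ep=0$, such that the
moved points solve the Bethe equations of the enlarged system. Its Bethe
vector $\om(\ep)\in M\otimes U(\n_-)^{\otimes m}$ is holomorphic at
$\ep=0$, and $\om(0)$ maps to $\om$ under the projection of the
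additional Verma modules to their trivial quotients.
\end{lem}

\begin{proof}
Since $\al\perp\al^*$, the expressions $\lan u_j,\chal_j\ran$ of the old
system are holomorphic in $\ep$, and they vanish at $\ep=0$. We must
cancel them by $\sum_r\lan\la'_r,\chal_j\ran/(w_j-z'_r)$. Choose any
distinct new points $z'_r$. For each simple root we get a linear system
whose matrix is a Cauchy matrix of full row rank, because the points
attached to one root are distinct. The last assertion is clear from the
formula for $\om$.
\end{proof}

The weights $\la'_r(\ep)$ need not vanish on $\fs$.

\section{Proof of the main theorem}\label{proof main}

The argument rests on two facts about the invariant form
$$
\ka_X=\tfrac12\tr_\g-\tr_\fh
$$
on a principal subalgebra $\fh$.

\begin{prop}\label{create}
For arbitrary weights $\la_i$ and any solution of the Bethe equations
with distinct $w_j$,
\begin{equation}\label{h currents}
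\om=\Big\lan\prod_j\big(x_j(w_j)+\mu_j\big)\Big\ran_{\ka_X}v,
\end{equation}
where the correlator is taken for the Lie algebra $\fh$.
\end{prop}

Let $E$ be the vector space with a basis $\psi_D$ indexed by the colors
and with the symmetric form $(\psi_D|\psi_{D'})=(D|D')$, which may be
degenerate. Then $\bigwedge^2E$ is a Lie algebra acting on $E$ by
$$
(\psi_1\wedge\psi_2)\psi=(\psi_2|\psi)\psi_1-(\psi_1|\psi)\psi_2 .
$$

\begin{prop}\label{free}
There is a homomorphism $\pi:\fh\to\bigwedge^2E$ which kills $\fs$ and
the $x_\al$ of type G, and sends $x_\al$ of type T to
$\psi_{D'}\wedge\psi_D$, where $D$ is the end of $\al$ labeled $\nu_\al$
and $D'$ is the other end. Moreover, $\ka_X=\frac12\tr_E$.
\end{prop}

\noindent{\em Proof of Theorem~\ref{main}.} Separate the pairs by
Lemma~\ref{deform} and apply Proposition~\ref{create} to $\om(\ep)$ for
$\ep\ne0$. If $\al_j$ is of type G, then $y_{\al_j}$ has non-zero weight
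under $\fs$, so $\mu_j=0$. If $\al_j$ is of type T, the $\ft$-component
of $y_{\al_j}$ differs from $\nu_{\al_j}$ by a multiple of $\chal_j$, so
\begin{equation}\label{mu}
\mu_j=\lan u_j,\chal_j-\nu_{\al_j}\ran .
\end{equation}

The operator applied to $v$ in \eqref{h currents} may have a pole at
$\ep=0$. To remove it we use Lemma~\ref{exact} with $\fa=\fh$ and
$\fq=\fs$. By Proposition~\ref{free}, $\fs$ lies in the kernel of
$\ka_X$. Hence the lemma applies, and the vectors
$(x_{j,-1}+\mu_j)\vac$ are cocycles.

Consider one pair, with points $w,w'$ and roots $\al,\al^*$. Write
$h=h_\al$, and let $u^\circ(z)$ be $u(z)$ with its poles at $w$ and $w'$
removed. The constant term of $u$ at $w'$ is $u^\circ(w')+\al/(w-w')$,
and $c_{\al^*}=-c_\al$. By \eqref{Qb}, the coboundary of
$\vac\otimes b_{h,-1}\vac$ is the insertion
$$
c_\al(w)b_h(w')+h(w')-\lan u^\circ(w'),h\ran-\frac{\lan\al,h\ran}{w-w'}
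-\no{c_\al(w')b_h(w')} .
$$
The fourth term cancels the contraction in the first. Subtracting
$(w-w')^{-1}$ times this coboundary, we may replace
$x_\al(w)x_{\al^*}(w')$ in \eqref{h currents} by
\begin{equation}\label{regular}
\Big(x_\al(w)x_{\al^*}(w')-\frac{h(w')}{w-w'}\Big)
+\frac{\lan u^\circ(w'),h\ran}{w-w'}
+\no{b_h(w')\frac{c_\al(w)-c_\al(w')}{w-w'}} .
\end{equation}
The first term is regular at $w=w'$ by \eqref{ward}, as
$\ka_X(x_\al,x_{\al^*})=0$. The third is also regular. The Bethe
equations say that $\lan u^\circ(w),\chal\ran=\lan
u^\circ(w'),\chal^*\ran=0$. So the second term equals $\lan
u^\circ(w')-u^\circ(w),\chal\ran/(w-w')$, which tends to $\phi_j$ for
$w=w_j$.

After making this replacement for all pairs we have $\om(\ep)=U(\ep)v$,
where $U(\ep)\in U(\fh)^{\otimes(N+m)}$ is holomorphic at $\ep=0$. At
$\ep=0$ all weights vanish on $\fs$, and we may apply the invariant
functionals. We find that $\ell(\om)$ is the counit of $U(0)$, that is,
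the limit of the vacuum correlator of our insertions.

By Proposition~\ref{free} and \eqref{ward}, vacuum correlators do not
change when each current $x$ is replaced by $\pi(x)$. An index of type G
outside the pairs then contributes the factor $0$. This proves the first
assertion.

Let the solution be paired. The first term of \eqref{regular} is killed
by $\pi$. The currents of $\bigwedge^2E$ of level $\frac12\tr_E$ are
realized by the bilinears $\no{\psi_1\psi_2}$ in free fermions with
$\psi_1(z)\psi_2(w)\sim(\psi_1|\psi_2)/(z-w)$. Therefore
$$
\ell(\om)=\Big\lan\prod_{\text{pairs}}
\big(\phi_j+\no{b_{h_{\al_j}}\pa c_{\al_j}}(w_j)\big)\Big\ran\,
\Big\lan\prod_{\text{type T}}
\big(\no{\psi_{D'_j}\psi_{D_j}}(w_j)+\mu_j\big)\Big\ran ,
$$
where $D_j$ is the end of $\al_j$ labeled $\nu_{\al_j}$ and $D'_j$ is
the other one. By the Wick formula the first factor is $\det\sH^-$. By
the Wick formula and \eqref{mu} the second is $\Pf\sA$.\qed

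\medskip

Let $\sH$ be the $m\times m$ matrix with $\sH_{jj}=\phi_j$ and
$\sH_{jl}=\lan\al_l,\chal_j\ran/(w_j-w_l)^2$, where $\sH_{jl}=0$ if
$\{j,l\}$ is a pair. We recover the norm formula of \cite{V}.

\begin{cor}\label{norm}
We have $(\om,\om)=\det\sH$.
\end{cor}

\begin{proof}
By Lemma~\ref{deform} and continuity we may assume that the $w_j$ are
distinct. The graph of the Chevalley involution is a principal
subalgebra of $\g\oplus\g$, with $x_\al=(f_\al,-e_\al)$ and
$x_{\al^*}=(-e_\al,f_\al)$. Its functional $\ell$ is the Shapovalov
form. Apply Theorem~\ref{main} to $\om\otimes\om$.
\end{proof}

\section{Fermions}\label{fermions}

Here we prove Proposition~\ref{free}. We begin with three observations.

First, the coroots of type T are linearly independent in $\ft/\fs$,
since the roots of type T vanish on $\fs$. The coroot of an edge is the
sum of the labels of its ends. Hence $\Gamma$ has no multiple edges and
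no cycles of length four. It has no loops either: if the two labels of
$\al$ coincide, they pair non-positively with every other root of type
T, so they label no other edge.

Second, the restrictions to $\fs$ of the roots of type G, one from each
pair, are linearly independent. Indeed, they span the restrictions of
all roots, and $\fs$ contains the independent elements $h_\al$.

Third, let $\fp$ be any parabolic subalgebra and $\fl$ its Levi
quotient. On $\fp$ we have $\frac12\tr_\g=\frac12\tr_\fl+\tr_{\g/\fp}$.
Therefore
\begin{equation}\label{local}
\ka_X=\tfrac12\tr_\fl-\tr_{\fh\cap\fp}+\tr_{\g/(\fh+\fp)}
\qquad\text{on }\fh\cap\fp .
\end{equation}
Taking $\fp=\fb$, and $\fp=\fp_\al$ for $\al$ of type T, we get
\begin{equation}\label{rank one}
\ka_X(\fs,\fs)=0,\qquad\ka_X(\fs,x_\al)=0,\qquad\ka_X(x_\al,x_\al)=1 .
\end{equation}

\subsection{Two simple roots}

Let $\al$ be of type T. Note that $-x_\al$ is conjugate under $P_\al$ to
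$\chal-\nu_\al$. Thus an end $D$ of $\al$ determines one of the elements
$\pm x_\al$, which we denote by $x_{\al,D}$.

\begin{lem}\label{two}
Let $D,D'$ be the ends of $\al$, let $x=x_{\al,D}$, and let $\beta\ne\al$
be a simple root. If $\beta$ is of type G, then
$\lan\beta+\beta^*,\nu_D\ran\le0$. If $\beta$ is of type T, put
$n=\lan\beta,\nu_D\ran$ and $n'=\lan\beta,\nu_{D'}\ran$. Then:
\begin{enumerate}
\item If $n,n'\le0$, then $x_\beta$ is a sum of eigenvectors of $\ad x$
with integer eigenvalues in $[n',-n]$.
\item If $n>0$, then $n=1$ and $D$ is an end of $\beta$. Modulo $\fs$,
the element $x_{\beta,D}-x$ is a sum of eigenvectors of $\ad x$ with
integer eigenvalues in $[n',-1]$.
\item If $n=0$, then $\ka_X(x,x_\beta)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu\in\ft$ be the lift of $\nu_D$ to which $x$ is conjugate. The
image of $x_\beta$ in $\g/\fp_\al$ lies in the $P_\al$-submodule with
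weights $-\beta-k\al$, $0\le k\le-\lan\beta,\chal\ran$. There $x$ has
eigenvalues $-\lan\beta,\nu\ran-k$. The operator $\ad x$ is semisimple,
and it kills the kernel $\C x+\fs$ of $\fh\to\g/\fp_\al$.

If $\beta$ is of type G, then $x_\beta$ has non-zero weight under $\fs$,
so only the eigenvalues just listed occur in it. The same holds for
$\beta^*$. As $[x_\beta,x_{\beta^*}]$ is non-zero and commutes with $x$,
we get $\lan\beta+\beta^*,\nu\ran\le0$.

Let $\beta$ be of type T. The listed eigenvalues are the integers in
$[n',-n]$, which proves (1). Suppose that $n\ge0$, and apply
$e^{t\ad x}$ with $t\to+\infty$. Then $x_\beta$ tends to its component
$x^0\in\fh$ of eigenvalue zero, so
$$
\ka_X(x^0,x^0)=1,\qquad\ka_X(x,x^0)=\ka_X(x,x_\beta).
$$
The point $\fb$ of the line $P_\al/B$ tends to the attracting fixed point
$\fb'$. This Borel subalgebra contains $x$ and $\fs$, and its projection
to the abstract Cartan algebra $\ft$ sends $x$ to $\nu$ and is the
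identity on $\fs$. Finally, $\fp_\beta$ tends to a parabolic subalgebra
$\fp'\supset\fb'$ containing $x^0$. Let $\fl'$ be its Levi quotient. By
continuity, the image of $x^0$ in $\fl'$ has the same invariant in
$\ft/\{1,s_\beta\}$ as $\nu_\beta$.

If $n>0$, then $x^0=ax+h$ with $a\in\C$ and $h\in\fs$. By
\eqref{rank one}, $a=\pm1$. Also $a\nu+h$ equals $\nu_\beta$ or
$s_\beta\nu_\beta$, so $an=\pm1$ and $n=1$. We conclude that $\nu_D$ is
the class of $\nu_\beta$ if $a=1$ and of $\check\beta-\nu_\beta$ if
$a=-1$. Thus $ax_\beta=x_{\beta,D}$, and (2) follows.

If $n=0$, then $x$ and $\fs$ map to the center of $\fl'$, while $x^0$
does not. Since $\fb'\subset\fp_\al$, we have $\fh\cap\fb'=\C x+\fs$.
Hence $\fh\cap\fp'=\C x^0\oplus\C x\oplus\fs$. This algebra is abelian,
and $\g/(\fh+\fp')$ is a line, on which it acts by a character $\gamma$.
Now \eqref{local} reads $\ka_X=\frac12\tr_{\fl'}+\gamma^2$. We have
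$\frac12\tr_{\fl'}(x^0,x^0)=1=\ka_X(x^0,x^0)$, so $\gamma(x^0)=0$.
Therefore $\ka_X(x,x^0)=0$.
\end{proof}

\subsection{The homomorphism}

Filter $\fh$ by the subspaces
$$
\fh_{\le k}=\fh\cap\Big(\fb+\bigoplus_{0<\on{ht}\gamma\le k}
\g_{-\gamma}\Big).
$$
Then $\on{gr}\fh=\fs\ltimes\n_-$. Let $\widetilde\fh$ be the semi-direct
product of $\fs$ and the free Lie algebra on the symbols $x_\al$, which
have degree one and weight $-\al$. It surjects onto $\fh$. By the Serre
presentation of $\n_-$, the kernel is generated by any family of
relations $R_{\al\beta}$, $\al\ne\beta$, which hold in $\fh$ and have
leading terms $\pm(\ad x_\al)^{1-\lan\beta,\chal\ran}x_\beta$. We may
take the $R_{\al\beta}$ to be weight vectors for $\fs$.

The formulas of Proposition~\ref{free} define $\pi$ on $\widetilde\fh$.
Since $\pi(\fs)=0$, it kills every vector of non-zero weight. By the
second observation above, $R_{\al\beta}$ has weight zero in two cases
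only. In the first, $\beta=\al^*$, and $\pi$ kills the relation
$[x_\al,x_{\al^*}]-h_\al$. In the second, both roots are of type T. We
use the notation of Lemma~\ref{two}. The element
$\pi(x)=\psi_{D'}\wedge\psi_D$ acts by $1$ on $\psi_{D'}$, by $-1$ on
$\psi_D$, and by zero on their orthogonal complement. So its eigenvalues
on $\bigwedge^2E$ are among $0,\pm1$.

Suppose that $\al$ and $\beta$ have no common end. Then $n,n'\le0$, and
we may take
$$
R_{\al\beta}=\prod_{k=n'}^{-n}(\ad x-k)\,x_\beta .
$$
The eigenvalue $1$ can occur in $\pi(x_\beta)$ only if some end $D_1$ of
$\beta$ is joined to $D$ by an edge $\gamma$. In that case
$n=\lan\beta,\check\gamma-\nu_{D_1}\ran\le-1$. Likewise $-1$ can occur
only if $n'\le-1$. Hence $\pi(R_{\al\beta})=0$.

Suppose that $D$ is a common end, and let $D''$ be the other end of
$\beta$. Then $n=1$ and $n'\le-1$. For a suitable $h\in\fs$ we may take
$$
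R_{\al\beta}=\prod_{k=n'}^{-1}(\ad x-k)\,(x_{\beta,D}-x-h).
$$
Now $\pi(x_{\beta,D}-x)=(\psi_{D''}-\psi_{D'})\wedge\psi_D$ has
eigenvalue $-1$, because $\psi_{D''}-\psi_{D'}$ is orthogonal to
$\psi_D$. Again $\pi(R_{\al\beta})=0$. Thus $\pi$ descends to $\fh$.

\subsection{The level}

Put $\ka'=\ka_X-\frac12\tr_E$. We claim that $\ka'$ vanishes on
$\fh_{\le1}=\fs+\sum\C x_\al$. In the cases listed in \eqref{rank one}
this is clear. If $\al$ is of type G, weights leave only
$\ka_X(x_\al,x_{\al^*})$ to be considered, and this number is
$-\frac12\ka_X(h_\al,h_\al)=0$.

Let $\al\ne\beta$ be of type T. If they have a common end $D$, then
Lemma~\ref{two}(2) and invariance give
$\ka'(x_{\al,D},x_{\beta,D})=\ka'(x_{\al,D},x_{\al,D})=0$. If they have
none, then $\tr_E(x_\al,x_\beta)=0$, as $\Gamma$ has no cycles of length
four. Exchanging the roots if necessary, we may assume that
$n+n'=\lan\beta,\chal\ran\ge-1$. Then $n$ or $n'$ is zero, and
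$\ka_X(x_\al,x_\beta)=0$ by Lemma~\ref{two}(3). This proves the claim.

We now use a theorem of Magnin (\cite{Ma}, Theorem 3.1): every invariant
symmetric bilinear form on $\n_-$ vanishes on $[\n_-,\n_-]\times\n_-$.
Suppose that $\ka'\ne0$. Let $d$ be the least integer such that
$\ka'(\fh_{\le k},\fh_{\le d-k})\ne0$ for some $k$. By the claim,
$d\ge2$. The form $\ka'$ induces a non-zero invariant symmetric form $B$
of degree $d$ on $\fs\ltimes\n_-$. Since $B(h,[y,y'])=B([h,y],y')$, its
restriction to $\n_-$ is non-zero. By Magnin's theorem, $d=2$ and
$\ka'(x_\al,x_\beta)=B(f_\al,f_\beta)\ne0$ for some $\al,\beta$. This
contradicts the claim, and Proposition~\ref{free} is proved.\qed

\section{Computation of $L$-functions}\label{L}

\subsection{The $L$-function of an oper}

In this section the $\la_i$ are dominant integral. Let $V$ be a
finite-dimensional weight module over $\cg$, or over $\cg_X$ if the
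Miura oper comes from $\cg_X$. We grade $V=\bigoplus V_n$ by the
eigenvalues of $\rho$ and write $|\nu|=\lan\rho,\nu\ran$. We make two
assumptions. The degrees $n$ are all integers or all half-odd integers.
For each weight $\nu$ of $V$ the numbers $\lan\la_i,\nu\ran$ are
integers, non-negative if $|\nu|>0$ and non-positive otherwise.

These assumptions hold for $\cg$ and its direct summands. Under the
hypotheses of Theorem~\ref{values} they hold for $S_X$. Indeed, $p$ is
injective in positive degrees, so each weight of positive degree is the
sum of some $\nu_D$ and simple roots of $\cg_X$, and the other weights
are their negatives.

Put $V_+=\bigoplus_{n>0}V_n$, and let $V_\circ$ be $V_0$ or $V_{-1/2}$,
according to the case. Let $V^{\on{can}}$ be the space of highest weight
vectors for the principal ${\mathfrak{sl}}_2$. Then $p$ is injective on
$V_+$ and
\begin{equation}\label{slice}
V_\circ\oplus V_+=pV_+\oplus V^{\on{can}} .
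\end{equation}
The connection \eqref{miura} preserves $V_{\le0}$. We identify the
quotient with $V_+$ and denote the projection by $\pr_+$.

At $w_j$ let $e_j$ be the sum of the $\check e_{\al_l}$ with $w_l=w_j$.
The Bethe equations say that the gauge transformation $\exp(-e_j/\xi)$
makes $\nabla$ regular. So the horizontal sections span the lattice
$$
\Lambda_j=\exp(e_j/\xi)\,V[[\xi]] .
$$
At $z_i$ we use the lattice
$$
\CA_i=\bigoplus_n\xi^{1-\lceil n\rceil}V_n[[\xi]],
$$
which is preserved by $\xi\nabla$. Choose a weight basis of $V$, which
we index by the weights with multiplicity. Solving the triangular system
$\nabla g=0$ by integration from $z_i$, we obtain horizontal sections
$g_\nu$ such that the $\xi^{-d_\nu}g_\nu$ form a basis of $\CA_i$, where
$$
d_\nu=\lan\la_i,\nu\ran+\lceil|\nu|\rceil-1 .
$$
We have $d_\nu\ge0$ exactly when $|\nu|>0$. So the space $Y_i$ of
horizontal sections lying in $\CA_i$ has as a basis the $g_\nu$ with
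$|\nu|>0$. The other $g_\nu$ span the horizontal sections of $V_{\le0}$.
All singularities are regular and there is no monodromy, so the
horizontal sections are rational.

The oper $\chi$ has a unique form $\pa_z+p+a(z)$ with $a(z)$ valued in
$\cg^{\on{can}}$. The gauge transformation leading to it is the
exponential of a sum of terms of positive degrees $n$, each a
differential polynomial of weight $n$ in $u$ (see \cite{F}). It
therefore preserves $V_+$, $V_\circ\oplus V_+$, the lattices $\CA_i$,
and the property of vanishing at $\infty$. It takes $\Lambda_j$ to the
lattice of regular sections. Let $\CS$ be the space of sections which,
in this canonical gauge, are linear combinations of
\begin{equation}\label{cusp}
\frac{y}{(z-z_i)^r},\qquad y\in V^{\on{can}}_n,\quad
1\le r\le\lceil n\rceil .
\end{equation}
Its dimension is $N\dim V_+$.

Expanding a section $\eta$ in horizontal sections, we can form the
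residue of $e^{s\xi}\eta$ at $z_i$. It is a horizontal section depending
polynomially on $s$. If $\eta\in\xi^{k-1}\CA_i$, its coefficient at
$g_\nu$ has degree at most $d_\nu-k$ in $s$. In particular, for $k=0$
the residue lies in $Y_i$. We get a map of spaces of equal dimension,
$$
R_s:\CS\longrightarrow\bigoplus_iY_i ,
$$
which depends only on $\chi$ and $V$. We define $L(s,\chi,V)$ to be the
polynomial $\det R_s$ divided by its leading coefficient. (We show below
that $\det R_s\ne0$.) It is multiplicative in direct sums. For $V=\cg$,
the space $\CS$ consists of deformations of $\chi$ with the same
exponents at the $z_i$, and $R_0$ computes their monodromy to first
order. Thus the kernel of $R_0$ plays the role of a Selmer group.

\subsection{Passing to the Bethe roots}

Put
$$
T=\bigoplus\pr_+\Lambda_j\big/\big(\Lambda_j\cap V_+(\!(\xi)\!)\big),
$$
with one summand for each of the distinct points $w_j$. The determinants
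of the two lattices have orders $-\sum_{|\nu|>0}\sum_{w_l=w_j}
\lan\al_l,\nu\ran$ and $0$. Hence
\begin{equation}\label{dim T}
\dim T=\sum_{|\nu|>0}\Big\lan\sum_j\al_j,\nu\Big\ran .
\end{equation}
Observe that the $V_\circ$-components of the $(V_\circ\oplus
V_+)$-valued elements of $\Lambda_j$ are exactly the regular series.

For $q=(q_j)\in T$, let $\theta(q)$ be minus the sum of the polar parts
of the $V_\circ$-components of the $pq_j$. Then $\theta(q)+\nabla q_j$
has a regular $V_\circ$-component at $w_j$. So it is congruent modulo
$\Lambda_j$ to a $V_+$-valued series. This series lies in
$\pr_+\Lambda_j$, which is stable under the quotient connection. We
denote its class by $(\sK q)_j$. This defines an endomorphism $\sK$ of
$T$.

\begin{prop}\label{char}
The polynomial $\det R_s$ is non-zero. If $\sum\la_i=\sum\al_j$, then
$L(s,\chi,V)=\det(s+\sK)$.
\end{prop}

\begin{proof}
We first work over the ring $\C[s]/(s-s_0)^k$, where $s_0\ne0$. Put
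$\nabla_s=\nabla+s$. Let $Z$ be the module of $V_\circ$-valued rational
functions $\theta$ which vanish at $\infty$, have poles only at the
$w_j$, and satisfy $\theta+\nabla_sq_j\in\Lambda_j$ for some $q_j\in
V_+(\!(\xi)\!)$.

A Laurent series $f$ for which $(\pa+s)f$ is regular is itself regular.
Hence such a $q_j$ lies in $\pr_+\Lambda_j$ and is unique modulo
$\Lambda_j$. By the observation above $\theta=\theta(q)$, and the
condition on $q$ becomes $(s+\sK)q=0$. Thus $Z\simeq\ker(s+\sK)$.

Next we show that $Z\simeq\ker R_s$. By \eqref{slice} and induction on
the degree, a $(V_\circ\oplus V_+)$-valued section is uniquely of the
form $\eta+\nabla_sq$, with $q$ valued in $V_+$ and $\eta$ valued in
$V^{\on{can}}$ in the canonical gauge. The passage to $\eta$ preserves
regularity in that gauge away from the $z_i$, membership in
$\xi^{-1}\CA_i$, and vanishing at $\infty$. So it maps $\theta\in Z$ to
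some $\eta\in\CS$ with the same residues. The residue of
$e^{s\xi}\theta$ at $z_i$ lies in $Y_i$ and is valued in $V_{\le0}$, so
it is zero. We have obtained a map $Z\to\ker R_s$.

If $\theta=\nabla_sq$, then $q$ is a rational section of $V/V_{\le0}$
killed by $\nabla_s$. Since $\nabla$ has a basis of rational horizontal
sections and $s$ is invertible, $q=0$. So our map is injective.

Let $\eta\in\ker R_s$. For a rational function $f$ the equation
$(\pa+s)q=f$ has a rational solution if $e^{s\xi}f$ has zero residue at
each finite point. Hence there is a rational $V_+$-valued $q$ such that
$\theta=\eta-\nabla_sq$ is valued in $V_\circ$. The function $q$ is
regular away from the marked points. It vanishes at $\infty$, because
the leading term $s+p$ of $\nabla_s$ there is invertible. It lies in
$\CA_i$, because for $r\ge1$ the operator $\xi\nabla_s$ has non-zero
eigenvalues $-r-d_\nu$ on $\pr_+(\xi^{-r}\CA_i/\xi^{1-r}\CA_i)$.
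Therefore $\theta$ is regular at $z_i$. Thus $\theta\in Z$, and our map
is surjective.

For large $k$, the lengths of the two kernels are the orders of
vanishing of the two determinants at $s_0$. We conclude that
\begin{equation}\label{up to}
\det R_s=C\,s^e\det(s+\sK),\qquad C\ne0,\quad e\in\Z .
\end{equation}

It remains to find the degree of $\det R_s$. The section \eqref{cusp}
lies in $\xi^{k-1}\CA_i$ with $k=\lceil n\rceil-r$. At the other points
$z_{i'}$ the same holds with the larger number $k=\lceil n\rceil$. The
sum of the numbers $\lceil n\rceil-r$ over a basis of the sections
\eqref{cusp} with fixed $i$ is $\sum_{|\nu|>0}(\lceil|\nu|\rceil-1)$. So
the degree is at most
$$
d=\sum_{|\nu|>0}\Big\lan\sum_i\la_i,\nu\Big\ran .
$$
The coefficient of $s^d$ is a product of $N$ determinants, the $i$th of
which involves only the leading terms at $z_i$. This factor is therefore
the same as for the connection $\pa_z+p-\la_i/\xi$. For that connection
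each matrix entry of $R_s$ is a multiple of the highest power of $s$
allowed above, and $\det R_s\ne0$ by \eqref{up to} with $N=1$, $m=0$.
Hence every factor is non-zero, and $\det R_s$ has degree $d$. If
$\sum\la_i=\sum\al_j$, then $d=\dim T$ by \eqref{dim T}, so $e=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{values}}

Take first $V=\cg$. The space $T$ consists of the sums of the elements
$(a_j\xi^{-2}+a'_j\xi^{-1})\check e_{\al_j}$, $1\le j\le m$. On
$\check e_{\al_j}$ the operator $\pa_z-u$ acts near $w_j$ as
$\pa_z+2/\xi+\phi_j\xi+O(\xi^2)$. We have
$$
\theta(q)=\sum_l\al_l\Big(\frac{a_l}{(z-w_l)^2}+\frac{a'_l}{z-w_l}\Big).
$$
A regular series $\gamma$ with values in $\ft^*$ is congruent modulo
$\Lambda_j$ to $[\gamma,e_j]/\xi$. It follows that
$\sK(a,a')=(a',\sH a+\mathsf Ca')$ for some matrix $\mathsf C$. By
Proposition~\ref{char},
\begin{equation}\label{adj}
L(0,\chi,\cg)=(-1)^m\det\sH .
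\end{equation}
In the same way $L(0,\chi,\cg_X)=\pm\det\sH^X$, where $\sH^X$ is the
matrix $\sH$ of the Miura oper for $\cg_X$. For each pair $\{j,l\}$, with
chosen member $j$, subtract row $l$ of $\sH$ from row $j$ and add column
$j$ to column $l$. Since $u$ vanishes on the $h_\al$, the result is block
triangular, and
\begin{equation}\label{blocks}
\det\sH=\det\sH^X\cdot\det\sH^- .
\end{equation}

Now take $V=S_X$, with symplectic form $\Omega$. The summand of $T$ at
$w_j$ is $\xi^{-1}E_j$, where $E_j=e_jV_{-1/2}$ is the subspace of
$V_{1/2}$ on which the corresponding simple coroot of $\cg_X$ acts by
$1$. By Lemma~\ref{two}, $E_j=0$ at a pair. For $\al_j$ of type T, $E_j$
is the plane whose weights are the labels of the two ends of $\al_j$.
Let $q_j=y_j/\xi$. Then $\theta(q)=-\sum_lpy_l/(z-w_l)$, and a regular
$V_{-1/2}$-valued series $\gamma$ is congruent to $-e_j\gamma/\xi$. So
\begin{equation}\label{K}
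(\sK y)_j=-u_jy_j+\sum_{l\ne j}\frac{e_jp\,y_l}{w_j-w_l} .
\end{equation}

The form $B(y,y')=\Omega(y,py')$ on $V_{1/2}$ is symmetric. It is the
sum over the edges $\al$ of the forms $\Omega(y,\check f_\al y')$. Each
of these is non-degenerate on the plane of $\al$, has the other weight
vectors in its kernel, and pairs weights with sum $\chal$. Hence
$V_{1/2}$ has a weight basis $\psi_D$ such that $B(\psi_D,\psi_{D'})\ne0$
exactly when $D$ and $D'$ are joined. (If the two labels of an edge
coincide, take an isotropic basis of its plane.) The edges of $\Gamma$
have linearly independent incidence vectors, by the first observation of
Sect.~\ref{fermions}. So we can rescale the basis to get
$B(\psi_D,\psi_{D'})=(D|D')$.

For $y'\in E_j$ we have $B(y',e_jpy)=\Omega(y',\check f_{\al_j}e_jpy)
=B(y',y)$. Together with the Bethe equations, \eqref{K} now shows that
the bilinear form $\sum_jB(y'_j,(\sK y)_j)$ has matrix $\sA$. Each plane
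$E_j$ has Gram determinant $-1$, and the number of planes has the parity
of $m$. Therefore
\begin{equation}\label{sympl}
L(0,\chi,S_X)=(-1)^m(\Pf\sA)^2 .
\end{equation}

By Corollary~\ref{norm} and our hypothesis, the three determinants in
\eqref{blocks} are non-zero. Theorem~\ref{main} and formulas
\eqref{adj}, \eqref{blocks}, \eqref{sympl} give
$$
\frac{\ell(\om)^2}{(\om,\om)}=\frac{(\Pf\sA)^2\det\sH}{(\det\sH^X)^2}
=\frac{L(0,\chi,S_X)\,L(0,\chi,\cg)}{L(0,\chi,\cg_X)^2} .
$$
Since $\cg\simeq\cg_X\oplus\cg/\cg_X$ as a $\cg_X$-module, this is the
required formula.\qed

\section{Proof of Proposition~\ref{create}}\label{last}

We apply Lemma~\ref{exact} with $\fa=\g$, $\fq=\fb$ and
$\ka=-\frac12\tr_\g$. The condition $\ka+\tr_\fb=0$ holds because this is
the critical level. Semi-infinite cohomology of $\fb(\!(\xi)\!)$ underlies
the construction of Wakimoto modules (see \cite{FG2}), from which Bethe
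vectors were obtained in \cite{FFR}. The device of correcting currents by
ghost bilinears comes from the quantum Drinfeld--Sokolov reduction
\cite{dBT}.

Fix $j$ and write $\al=\al_j$, $f=f_\al$. For any $x=f+y$ with $y\in\fb$,
define $A_x\in\on{End}\fb$ by $A_xy'=[x,y']-\al(y')x$. Consider the
vector
$$
\tau_x=\big(x_{-1}+N_{A_x,-1}-\lan u_j,y\ran\big)\vac
$$
in the complex at $w_j$.

\begin{lem}\label{cocycle}
If $\lan u_j,\chal\ran=0$, then $\tau_x$ is a cocycle, and its class does
not depend on $y$.
\end{lem}

\begin{proof}
We have $A_x=A_f+\ad y-y\otimes\al$. By \eqref{Qb} this gives
$\tau_x-\tau_f=Qb_{y,-1}\vac$. It remains to show that $Q\tau_f=0$. This
vector has ghost number one, so it suffices to show that it is killed by
all $b_{y,n}$ with $y\in\fb$ and $n\ge0$.

Write $A=A_f$. We have $b_{y,0}\tau_f=-b_{Ay,-1}\vac$, and
$b_{y,n}\tau_f=0$ for $n\ge1$. The definition of $A$ and the Jacobi
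identity give
$$
[y,f]+\al(y)f=-Ay,\qquad
[\ad y,A]+\al(y)A=-\ad(Ay)+Ay\otimes\al .
$$
Using \eqref{cartan} and \eqref{Qb}, we find that
$$
b_{y,0}Q\tau_f=(\widehat y_0+\al(y))\tau_f+Qb_{Ay,-1}\vac
=-\lan u_j,Ay\ran\vac .
$$
This is zero, because the $\ft$-component of $Ay$ is a multiple of
$\chal$. Next,
$$
b_{y,1}Q\tau_f=\widehat y_1\tau_f
=\big(\ka(y,f)+\Tr_\fb(\ad y\circ A)\big)\vac .
$$
By weights we may assume that $y=e_\al$. Let $t$ be the trace of
$\ad e_\al\ad f$ on the nilradical of $\fp_\al$. Then
$\ka(e_\al,f)=-t-2$. On the other hand $A\ft=0$ and $Ae_\al=-\chal$, so
$\Tr_\fb(\ad e_\al\circ A)=t+2$. The sum is zero. Finally,
$b_{y,n}Q\tau_f=\widehat y_n\tau_f=0$ for $n\ge2$.
\end{proof}

By Lemmas~\ref{exact} and \ref{cocycle}, the correlator of the
$\tau_{x_j}$, applied to $v$, does not depend on the choice of
$x_j\in f_{\al_j}+\fb$. For $x_j=f_{\al_j}$ the operators $A_{x_j}$ lower
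weights, so all traces in \eqref{wick} vanish and we get $\om$. Choosing
instead $x_j\in\fh$, we obtain for every spherical subalgebra
\begin{equation}\label{master}
\om=\Big\lan\prod_j\big(x_j(w_j)+N_{A_j}(w_j)+\mu_j\big)\Big\ran_\ka v .
\end{equation}

Let $\fh$ be principal. Since $x_j$ has weight $-\al_j$, the operator
$A_j$ kills $\fs$. On $\fb/\fs=\g/\fh$ it induces $\ad x_j$. By
\eqref{wick}, the correlators of the $N_{A_j}$ are therefore the vacuum
correlators of the currents $x_j$ of level $\tr_{\g/\fh}$. We have
$$
\ka+\tr_{\g/\fh}=-\tfrac12\tr_\g+\tr_\g-\tr_\fh=\ka_X .
$$
So \eqref{add} turns \eqref{master} into \eqref{h currents}. This proves
Proposition~\ref{create}, and with it Theorems~\ref{main} and
\ref{values}.\qed

\medskip

\noindent{\em Proof of Theorem~\ref{general}.} Apply $\ell$ to
\eqref{master}. Only currents of $\fh$ occur there, so $\ell$ replaces
their correlators by the vacuum correlators of level $-\frac12\tr_\g$.
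By Sect.~\ref{prelim} these are sums over permutations in which a cycle
has numerator $\frac12\Tr_\g(\ad x_{j_1}\cdots\ad x_{j_r})$. The ghosts
contribute cycles with numerator $-\Tr_\fb(A_{j_1}\cdots A_{j_r})$, and
the constants $\mu_j$ contribute the fixed points. Collecting the terms
which belong to the same permutation gives the formula.\qed

\end{document}
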